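# The Banach space $H^1[(\mathcal F_n)]$ of an arbitrary filtration

Claude

*Autonomous unpublished manuscript*

*Keywords: martingale Hardy space, isomorphic classification*

## 1 Introduction

We determine the isomorphic type of the martingale Hardy space $H^1[(\mathcal F_n)]$ for every filtration $(\mathcal F_n)_{n\ge0}$ of a separable probability space. The question belongs to the line of work that began with Maurey's isomorphism [Ma] between $H^1$ of the disc and dyadic $H^1$, and with the explicit bases of Carleson [C] and Wojtaszczyk [W]. Müller answered it for finite $\sigma$-algebras [Mü1], and he reduced the Hardy spaces on spaces of homogeneous type to atomic filtrations [Mü3]. In both settings the infinite dimensional spaces that occur are
$$\ell^1,\qquad S=\Big(\sum H^1_n\Big)_{\ell^1},\qquad H=H^1(\delta).$$

For arbitrary filtrations there are exactly ten more. Let $Z_\omega\subset L^1(\ell^2)$ consist of the sequences adapted to independent uniform random variables. Let $Z_n$ be the corresponding space of sequences of length $n$, and put $Z=(\sum Z_n)_{\ell^1}$. The complete list is
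$$\begin{gathered}\ell^1,\quad S,\quad H,\quad L^1,\quad L^1\oplus S,\quad L^1\oplus H,\quad L^1(S),\quad L^1(S)\oplus H,\\ L^1(H),\quad Z,\quad Z\oplus H,\quad Z\oplus L^1(H),\quad Z_\omega .\end{gathered}\tag{1.1}$$
The type of a filtration is read off from the sizes of three random sets of times (Theorem 12).

Beyond discrete time the list becomes uncountable. Neither Brownian $H^1$ nor the space of Hardy martingales is isomorphic to a complemented subspace of any $H^1[(\mathcal F_n)]$ (Theorem 13). For independent variables revealed along a countable ordinal, the isomorphic type determines the leading exponent of that ordinal, and conversely (Theorem 14). We do not obtain a classification of all filtrations in continuous time.

Sections 3 and 4 give the complemented embeddings needed for Pełczyński's decomposition method. Section 5 contains the main new tool, a trace which records at which times an embedding places each coordinate. We show that a complemented embedding cannot reverse a long chain of these times. This develops the order inversion by which Bourgain [B] proved that $H^1(\ell^2)$ is not complemented in $H^1$.

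The following earlier results are used:

- An infinite subsequence of the Haar system spans $\ell^1$, $S$ or $H$ in $H^1(\delta)$, up to isomorphism [Mü2].
- The martingale inequalities of Lépingle, Stein and Fefferman, stated in Section 2.
- Standard facts on the Dunford–Pettis and Radon–Nikodým properties [DU].

## 2 Preliminaries concerning adapted sequences

**Definition and Notation.** We write $X\stackrel{c}{\hookrightarrow}Y$ if $X$ is isomorphic to a complemented subspace of $Y$. We call $X$ *$\lambda$-complemented* in $Y$ if its identity factors through $Y$ with product of norms at most $\lambda$.

Call $X$ *stable* if $X\cong(\sum X)_{\ell^1}$. By Pełczyński's method, if $X$ is stable and $Y\stackrel{c}{\hookrightarrow}X$, then $X\oplus Y\cong X$. If also $X\stackrel{c}{\hookrightarrow}Y$, then $X\cong Y$.

Let $(\mathcal G_m)_{m\in M}$ be a filtration indexed by a countable linearly ordered set. The *adapted space* $\mathcal A[(\mathcal G_m)]$ consists of the families $g=(g_m)$, with $g_m$ being $\mathcal G_m$-measurable, such that
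$$\|g\|=\mathbb E\Big(\sum_m|g_m|^2\Big)^{1/2}<\infty .$$
The space $H^1[(\mathcal F_n)]$ is the subspace of martingale difference sequences, where $\mathcal F_{-1}$ is trivial. Adding the constants would change none of our results.

Let $\mathcal D_m$ be the dyadic $\sigma$-algebras. Multiplication by Rademacher functions identifies $\mathcal A[(\mathcal D_m)_{m\ge0}]$ with $H$, and $\mathcal A[(\mathcal D_m)_{m<n}]$ with $H^1_n$. Tensoring all $\mathcal D_m$ with a fixed nonatomic $\sigma$-algebra gives $L^1(H)$ and $L^1(H^1_n)$.

For a countable ordinal $\alpha\ge1$, let $u_\ell$, $\ell<\alpha$, be independent and uniformly distributed on $\{0,1\}^{\mathbb N}$. Put $Z_\alpha=\mathcal A[(\sigma(u_k:k\le\ell))_{\ell<\alpha}]$, and
$$(U_1,U_2,U_3)=(\ell^1,S,H),\qquad (V_1,V_2,V_3)=(L^1,Z,Z_\omega).$$
The $U_i$ are stable [Ma], [Mü2]. So are $Z_\alpha$, $Z$ and every $L^1(X)$, as one sees by splitting the first variable.

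We need three inequalities. The first is Lépingle's [L]: for adapted $g$,
$$\mathbb E\Big(\sum_n\mathbb E[\,|g_n|\mid\mathcal G_{n-1}]^2\Big)^{1/2}\le2\|g\|.\tag{2.1}$$
In particular $H^1[(\mathcal F_n)]$ is complemented in $\mathcal A[(\mathcal F_n)]$.

Second, if $G_n$ are events with $\mathbb P(G_n\mid\mathcal G_n)\ge1/4$ on $\{g_n\ne0\}$, then
$$\|g\|\le C\,\mathbb E\Big(\sum_n|g_n|^21_{G_n}\Big)^{1/2}.\tag{2.2}$$
Indeed $|g_n|^{1/2}\le4\,\mathbb E[|g_n|^{1/2}1_{G_n}\mid\mathcal G_n]$, and $(h_n)\mapsto(\mathbb E[h_n\mid\mathcal G_n])$ is bounded on $L^2(\ell^4)$ by Stein's inequality [St].

Third, for adapted $b$ with finitely many nonzero terms put
$$\|b\|_*^2=\sup_m\Big\|\mathbb E\Big[\sum_{m'\ge m}|b_{m'}|^2\,\Big|\,\mathcal G_m\Big]\Big\|_\infty .$$
Fefferman's inequality [G] reads
$$\mathbb E\sum_m|g_mb_m|\le2\|g\|\,\|b\|_*.\tag{2.3}$$
Conversely, $\|b\|_*$ is at most the norm of the functional $g\mapsto\mathbb E\sum g_mb_m$. To see this, test on $(1_G\bar b_{m'})_{m'\ge m}$ with $G\in\mathcal G_m$.

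**Lemma 1.** *The adapted space of a filtration $(\mathcal G_k)_{0\le k<n}$, $n\le\omega$, of a separable probability space is $1$-complemented in $Z_n$.*

*Proof.* Write $\mathcal G_k=\sigma(\xi_0,\dots,\xi_k)$ and realize the process as $\xi_k=\phi_k(\xi_0,\dots,\xi_{k-1},u_k)$. Then $\mathcal A[(\mathcal G_k)]\subset Z_n$. Given $\mathcal G_k$, the later $\xi_j$ are independent of $u_0,\dots,u_k$. Hence the conditional expectation with respect to the whole process maps $Z_n$ into $\mathcal A[(\mathcal G_k)]$. It is a contraction by Jensen's inequality. ∎

In particular $L^1(S)\stackrel{c}{\hookrightarrow}Z$, and all spaces in (1.1) are complemented in $Z_\omega$.

An *index set* is a random set $\mathcal K$ of times with $\{n\in\mathcal K\}\in\mathcal G_n$. Let $\mathcal A(\mathcal K)$ be the $1$-complemented subspace of sequences supported on $\mathcal K$. We say that $\mathcal K$ has

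- *class 1* if, for some $C$ and all $n$, $\ \mathbb E[\#(\mathcal K\cap(n,\infty))\mid\mathcal G_n]\le C$ on $\{n\in\mathcal K\}$;
- *class 2* if it is almost surely finite but not of class 1;
- *class 3* if it is infinite with positive probability.

Now write $\mathcal F_n=\sigma(\xi_0,\dots,\xi_n)$ with real random variables $\xi_n$. Let $\pi_n$ be the mass which the conditional law of $\xi_n$ given $\mathcal F_{n-1}$ assigns to the observed value $\xi_n$. Put $\mathcal J=\{n:\pi_n\le1/2\}$. Call $n\in\mathcal J$ *diffuse* if $\pi_n=0$, and let $\tau$ be the first diffuse time, or $\infty$ if there is none. Our three random sets are
$$\mathcal J_0=\mathcal J\cap[0,\tau),\qquad\mathcal J_1=\mathcal J\cap[\tau,\infty),\qquad\mathcal J_2=\{\text{diffuse times}\}.\tag{2.4}$$
Their classes are denoted $\kappa_0,\kappa_1,\kappa_2$. Clearly $\kappa_2\le\kappa_1$.

A *tree* is a process with values in a standard Borel space and an absorbing state $\dagger$, reached at time $\zeta\le\infty$, such that $\pi_k\le1/2$ for $1\le k<\zeta$. Its filtration is denoted $(\mathcal G_k)$. For a tree we take $\mathcal J=[0,\zeta)$ in the above definitions, and call $\mathcal A(\mathcal J)$ the *tree space*.

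**Lemma 2.** *For any $(\mathcal F_n)$ as above, $\mathcal A(\mathcal J)$ is isometric to a tree space with the same $\kappa_0,\kappa_1,\kappa_2$ and the same $\mathbb P(\tau<\infty)$. Moreover there is a tree space $\mathcal R$ with*
$$\mathcal R\stackrel{c}{\hookrightarrow}H^1[(\mathcal F_n)],\qquad\mathcal A(\mathcal J)\cong H^1[(\mathcal F_n)]\oplus\mathcal R .$$

*Proof.* Write $\mathbb E_n=\mathbb E[\,\cdot\mid\mathcal F_n]$. Let $F_{n-1}$ be the event that the conditional law of $\xi_n$ has no atom of mass greater than $1/2$. Let $\mathcal R$ be the adapted space of the index set $\{n\ge-1:F_n\text{ occurs}\}$. The map
$$g\mapsto\big((g_n-\mathbb E_{n-1}g_n)_n,\ (1_{F_{n-1}}\mathbb E_{n-1}g_n)_n\big)$$
takes $\mathcal A(\mathcal J)$ onto $H^1\oplus\mathcal R$. Its inverse sends $(d,v)$ to $d_n+v_{n-1}$ on $F_{n-1}$. Off $F_{n-1}$ it subtracts from $d_n$ its value on the heavy atom, which has modulus at most $2\mathbb E_{n-1}|d_n|$. Both maps are bounded by (2.1).

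On $F_{n-1}$, a quantile of $\xi_n$ defines an event of conditional probability in $[1/4,3/4]$. Centering its indicator gives a martingale difference $r_n$ with $1/4\le|r_n|\le3/4$. The map $v\mapsto(v_{n-1}r_n)$ embeds $\mathcal R$ into $H^1$. The left inverse $d\mapsto(1_{F_{n-1}}\mathbb E_{n-1}[d_nr_n]/\mathbb E_{n-1}r_n^2)$ is bounded by (2.1).

Let $T_0<T_1<\cdots$ enumerate either of the two index sets. Consider the process whose $k$-th value is $(\xi_0,\dots,\xi_{T_k})$, or $\dagger$ if $T_k$ does not exist. The conditional probability of its observed $k$-th value is $\prod_{T_{k-1}<n\le T_k}\pi_n$, which is at most $1/2$ for $k\ge1$. So this process is a tree, and its tree space is the adapted space of the index set. In the case of $\mathcal J$, the product vanishes exactly when $T_k$ is diffuse, so the sets (2.4) correspond. ∎

## 3 Decomposition of tree spaces into $\ell^1$-sums

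**Lemma 3.** *Let $\mathcal K$ be an index set. Let $\sigma_0\le\sigma_1\le\cdots$ be stopping times with $\sigma_0\le\min\mathcal K$ and $\mathbb P(\sigma_{j+1}<\infty\mid\mathcal G_{\sigma_j})\le1/2$ on $\{\sigma_j<\infty\}$. Then $\mathcal A(\mathcal K)$ is $4$-isomorphic to the $\ell^1$-sum of the spaces $\mathcal A(\mathcal K\cap[\sigma_j,\sigma_{j+1}))$. Consequently:*

*(a) If $\mathcal K=\{T_0<T_1<\cdots\}$ has class 1, then $\mathcal A(\mathcal K)\cong\big(\sum_jL^1(\{T_j<\infty\},\mathcal G_{T_j})\big)_{\ell^1}$.*

*(b) If $\mathcal K$ is almost surely finite, then $\mathcal A(\mathcal K)$ is complemented in $Z$. It is complemented in $L^1(S)$ if $\mathcal G_m=\mathcal G_0\otimes\mathcal D_m$, and in $S$ if $\mathcal G_m=\mathcal D_m$. The constants are absolute.*

*Proof.* The square function $s_j$ of the $j$-th block is $\mathcal G_{\sigma_{j+1}}$-measurable and vanishes on $\{\sigma_j=\infty\}$. Hence
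$$\mathbb Es_j\le2\,\mathbb E\big[s_j1_{\{\sigma_j<\infty=\sigma_{j+2}\}}\big].$$
Every point lies in at most two of these events, so $\sum\mathbb Es_j\le4\|g\|$. The reverse estimate is the triangle inequality.

For (a) take $\sigma_j=T_{jN}$, where $N$ is an integer exceeding twice the constant in the definition of class 1. Each block is a direct sum of $N$ spaces of the stated form.

For (b) start with $\sigma_0=\min\mathcal K$. Choose a $\mathcal G_{\sigma_j}$-measurable integer $n_j$ such that $\mathcal K$ meets $(\sigma_j+n_j,\infty)$ with conditional probability at most $1/2$. Let $\sigma_{j+1}$ be the first element of $\mathcal K$ in that interval. Splitting according to the values $k,n$ of $\sigma_j,n_j$ gives an $\ell^1$-sum of spaces living on time windows $[k,k+n]$. Each is $1$-complemented in $Z_{n+1}$ by Lemma 1. In the two special cases it is $1$-complemented in $L^1(H^1_{n+1})$, respectively in an $\ell^1$-sum of copies of $H^1_{n+1}$. ∎

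From now on we fix a tree. Its diffuse times $\tau=\tau_1<\tau_2<\cdots$ cut $\mathcal J$ into *generations*. Generation $0$ is $\mathcal J_0$, and generation $i\ge1$ is $\mathcal J\cap[\tau_i,\tau_{i+1})$.

**Lemma 4.** *The adapted space of generation $i$ is isomorphic, with an absolute constant, to $\mathcal A(\mathcal K')\oplus\mathcal A(\mathcal K'')$. Here $\mathcal K',\mathcal K''$ are index sets for the filtration $(\mathcal G_{\tau_i}\otimes\mathcal D_m)_m$, or for $(\mathcal D_m)$ if $i=0$. They are almost surely finite if the generation is.*

*Proof.* Condition on $\mathcal G_{\tau_i}$, or on nothing if $i=0$. During the generation the process moves through atoms. Its possible paths therefore form a countable set of nodes $v$, with conditional probabilities $p_v$.

Assign to $v$ an interval $I_v\subset[0,1)$ of length $p_v$, so that nodes of equal depth get disjoint intervals and children get subintervals of their parent's interval. Listing atoms by decreasing mass, with a fixed rule for ties, makes this assignment measurable. An element of the space is then a family of coefficients $c_v$ with norm
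$$\mathbb E\int_0^1\Big(\sum_v|c_v|^21_{I_v}\Big)^{1/2}.$$

Choose dyadic intervals $I_v'\subset I_v$ with $|I'_v|>|I_v|/4$. By (2.2), replacing $I_v$ by $I'_v$ gives an equivalent norm. A child has at most half the mass of its parent, so $I'_v=I'_w$ with $v\ne w$ is possible only for a parent and its child. Thus $v\mapsto I'_v$ is injective on the nodes of even depth and on those of odd depth. This defines $\mathcal K'$ and $\mathcal K''$. The last assertion follows from $I'_v\subset I_v$. ∎

**Theorem 5.** *If $\mathbb P(\tau<\infty)>0$, then $\mathcal A(\mathcal J_1)\stackrel{c}{\hookrightarrow}L^1(U_{\kappa_1})\oplus V_{\kappa_2}$. If moreover $\kappa_1=1$, then $\mathcal A(\mathcal J_1)\cong L^1$.*

*Proof.* From time $\tau$ on, the $\sigma$-algebras are nonatomic. So the case $\kappa_1=1$ follows from Lemma 3(a). The case $\kappa_2=3$ is Lemma 1.

In the remaining cases $\kappa_1\ge2$. By Lemmas 4 and 3(b), the spaces of the generations $i\ge1$ are then uniformly complemented in $L^1(U_{\kappa_1})$.

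**Case $\kappa_2=1$.** Apply Lemma 3 with $\sigma_j=\tau_{jN+1}$ and $N$ large. It shows that $\mathcal A(\mathcal J_1)$ is isomorphic to the $\ell^1$-sum of its generations.

**Case $\kappa_2=2$.** Let $G_k$ be the event that no diffuse time follows $k$. Put
$$\mathcal K=\{k\in\mathcal J_1:\mathbb P(G_k\mid\mathcal G_k)\ge1/2\}.$$
The events $G_k$ increase to a set of full measure, so $\mathbb P(G_k\mid\mathcal G_k)\to1$ almost surely. Hence $\mathcal J_1\setminus\mathcal K$ is almost surely finite, and its adapted space is complemented in $Z$.

For $g\in\mathcal A(\mathcal K)$, inequality (2.2) allows us to replace $g_k$ by $g_k1_{G_k}$, both in $g$ and in each of its generations. After this replacement generation $i$ is supported on $\{\#\mathcal J_2=i\}$. These events are disjoint, so $\mathcal A(\mathcal K)$ is isomorphic to the $\ell^1$-sum of its generations. Therefore it is complemented in $L^1(U_{\kappa_1})$. ∎

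## 4 Independent random variables in a tree

**Lemma 6.** *Let $W\in\mathcal G_k$ have positive measure, let $k<\zeta$ on $W$, and write $\mathbb P_0=\mathbb P(\cdot\mid\mathcal G_k)$. Assume that one of the following holds on $W$:*

*(a) $X=H^1_n$ and $\mathbb P_0(\zeta>k+4n^2)\ge1-8^{-n}/2$;*

*(b) $X=H$ and $\mathbb P_0(\zeta=\infty)\ge15/16$;*

*(c) $X=Z_n$, $n\le\omega$, and $\mathbb P_0(\text{at least }n\text{ diffuse times follow }k)\ge3/4$.*

*Then $L^1(W,\mathcal G_k;X)$ is $2$-complemented in the part of the tree space supported on $W$ and on times $\ge k$.*

*Proof.* We work on $W$ and adjoin independent variables $e_1,e_2,\dots$, uniform on $[0,1]$. Let $\xi$ be a real variable independent of $e_j$, with conditional distribution function $F$ given some $\sigma$-algebra. Its *quantile transform*
$$F(\xi-)+e_j\big(F(\xi)-F(\xi-)\big)$$
is uniform and independent of that $\sigma$-algebra, provided $e_j$ is independent of both. Off the atoms of $F$ it does not involve $e_j$.

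We shall choose stopping times $k=\sigma_0\le\sigma_1\le\cdots$, strictly increasing while finite, and put $\mathcal H_j=\mathcal G_{\sigma_j}\vee\sigma(e_1,\dots,e_j)$. We shall also choose $\mathcal H_j$-measurable variables $v_j$, and events $W=W_0\supset W_1\supset\cdots$ with $W_j\in\mathcal G_{\sigma_j}$ and $\sigma_j<\zeta$ on $W_j$. With $\mathcal V_j=\mathcal G_k\vee\sigma(v_1,\dots,v_j)$ they will satisfy:

1. $v_j$ is independent of $\mathcal H_{j-1}$. It is a symmetric sign in (a) and (b), and uniform in (c).
2. On $W_j$ the variables $v_1,\dots,v_j$ agree with $\mathcal G_{\sigma_j}$-measurable variables.
3. $\mathbb P(W_j\mid\mathcal V_j)\ge1/2$.

This suffices. Placing $f_j1_{W_j}$ at time $\sigma_j$ is a contraction from $\mathcal A[(\mathcal V_j)]$ into the tree space. A left inverse is
$$g\mapsto\Big(\mathbb E[g_{\sigma_j}1_{W_j}\mid\mathcal V_j]\big/\mathbb P(W_j\mid\mathcal V_j)\Big)_j .$$
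By 1, the numerator is unchanged if we condition on all the $\mathcal V_i$ together. So the norm of this map is at most $2$. Finally, $\mathcal A[(\mathcal V_j)]$ contains $L^1(W,\mathcal G_k;X)$ as a $1$-complemented subspace.

Below, $\xi_j$ is a real variable coding the path up to time $\sigma_j$.

**Cases (a) and (b).** Choose $\mathcal G_k$-measurable times with
$$\sigma_j-\sigma_{j-1}\ge3j+1,\qquad\mathbb P_0(\sigma_{j-1}<\zeta\le\sigma_j)\le8^{-j}/2 .$$
In (a) the minimal gaps will do for $j\le n$. In (b) take $\sigma_j$ so large that $\mathbb P_0(\sigma_j<\zeta<\infty)\le8^{-j-1}/2$.

Let $v_j$ be the first binary digit of the quantile transform of $\xi_j$ given $\mathcal H_{j-1}$. It is determined by the path, except on at most one conditional atom. Obtain $W_j$ from $W_{j-1}$ by removing this atom and the event $\{\zeta\le\sigma_j\}$. An atom on which $\sigma_j<\zeta$ has conditional mass at most $2^{-3j-1}$. Hence $\mathbb P_0(W_{j-1}\setminus W_j)\le8^{-j}$. For $i\le j$ we get
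$$\mathbb P(W_{i-1}\setminus W_i\mid\mathcal V_j)=\mathbb P(W_{i-1}\setminus W_i\mid\mathcal V_i)\le2^i8^{-i}.$$
Summation gives 3.

**Case (c).** Let $\sigma_j$ be the $j$-th diffuse time after $k$, and let $W_j=W\cap\{\sigma_j<\infty\}$. Let $G$ be the event in (c), put $w_j=\mathbb P(G\mid\mathcal H_j)$, and let $\hat w_j$ be $w_j$ rounded down to a multiple of $2^{-j-2}$.

Take for $v_j$ the quantile transform of $\xi_j$ given $\mathcal H_{j-1}$, $\hat w_j$ and $1_{W_j}$. On $W_j$ the conditional law has no atoms, so 2 holds. Since $v_j$ is independent of $\mathcal V_{j-1}\vee\sigma(\hat w_j)$,
$$\mathbb E[w_j\mid\mathcal V_j]\ge\mathbb E[\hat w_j\mid\mathcal V_{j-1}]\ge\mathbb E[w_{j-1}\mid\mathcal V_{j-1}]-2^{-j-2}.$$
Now $w_0\ge3/4$ and $w_j\le1_{W_j}$, which gives 3. ∎

*Remark.* Cases (a) and (b) are a form of the Gamlen–Gaudet construction [GG], adapted to $H^1$ in [Mü2].

Sets $W$ as in Lemma 6 come from the following observation. If $\mathcal K$ is not of class 1, then for all $n$ and $\varepsilon$ there are a time $k$ and a set $W\subset\{k\in\mathcal K\}$ in $\mathcal G_k$, of positive measure, on which
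$$\mathbb P\big(\#(\mathcal K\cap(k,\infty))\ge n\mid\mathcal G_k\big)>1-\varepsilon .\tag{4.1}$$
Otherwise the number of later elements would have uniformly geometric tails. For class 3 we may take $n=\infty$, by Lévy's zero-one law.

**Theorem 7.** *If $\mathbb P(\tau<\infty)>0$, then $L^1(U_{\kappa_1})\oplus V_{\kappa_2}\stackrel{c}{\hookrightarrow}\mathcal A(\mathcal J_1)$.*

*Proof.* By Theorem 5 we may assume $\kappa_1\ge2$. If $\kappa_2=1$, the summand $V_1=L^1$ is absorbed by $L^1(U_{\kappa_1})$. So the space on the left is an $\ell^1$-sum of countably many spaces $L^1(X_i)$, where each $X_i$ is one of $H^1_n,H,Z_n,Z_\omega$.

Applying (4.1) to $\mathcal J_1$ or $\mathcal J_2$, we find for each $X_i$ a time $k_i$ and a set $W^i\subset\{\tau\le k_i\}$ as in Lemma 6. The $\sigma$-algebra $\mathcal G_\tau$ is nonatomic on $\{\tau<\infty\}$. We can therefore choose pairwise disjoint sets $B_i\in\mathcal G_\tau$ of positive measure with $B_i\subset\{\mathbb P(W^i\mid\mathcal G_\tau)>0\}$.

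Lemma 6, applied to the sets $W^i\cap B_i$, gives disjointly supported $2$-complemented copies of the spaces $L^1(X_i)$. Their $\ell^1$-sum is complemented. ∎

## 5 A trace that records the order of time

Let $T$ be an operator on $L^1(K)$, where $K$ is a countable power of $\{0,1\}$. There are measures $\mu_x$ on $K$ with $\|\mu_x\|\le\|T\|$ and $T^*h(x)=\int h\,d\mu_x$ almost everywhere, for each $h\in C(K)$. Put
$$\operatorname{tr}T=\int\mu_x(\{x\})\,dx .$$
Such atomic parts of kernels were studied by Kalton [K]. Let $\Pi$ be the partition determined by finitely many digits, and let $Q(x)\in\Pi$ contain $x$. As these digits exhaust all digits,
$$\sum_{Q\in\Pi}\int_QT1_Q=\int\mu_x(Q(x))\,dx\longrightarrow\operatorname{tr}T.\tag{5.1}$$

Let $Z_\omega(\ell^2)$ consist of the families $(f_{n,j})_{n,j\ge0}$, where $f_{n,j}$ depends on $u_0,\dots,u_n$, with norm $\mathbb E(\sum|f_{n,j}|^2)^{1/2}$. Let $X$ be this space or some $Z_\alpha$. Each coordinate $\ell$ of $X$ is a space $L^1(K)$. For an operator $T$ on $X$, write $\operatorname{tr}_\ell T$ for the trace of its compression to that coordinate. Thus $\operatorname{tr}_\ell\mathrm{Id}=1$.

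Now consider operators
$$A:X\to\mathcal A[(\mathcal G_m)_{m\in M}],\qquad B:\mathcal A[(\mathcal G_m)_{m\in M}]\to X,\qquad\|A\|,\|B\|\le\lambda .$$
With $P_m$ the coordinate projections, define measures $\nu_\ell$ on $M$ by
$$\nu_\ell(\{m\})=|\operatorname{tr}_\ell BP_mA| .$$

**Lemma 8.** *(a) $|\operatorname{tr}_\ell BA|\le\nu_\ell(M)\le2\lambda^2$.*

*(b) If an operator $T$ on $X$ factors through a space with the Dunford–Pettis property, then $\operatorname{tr}_{\ell_j}T\to0$ along every sequence of distinct coordinates.*

*Proof.* (a) Let $\mu_x^m$ be the kernel of the compression of $BP_mA$. For almost every $x$, all finite sums $\sum\pm\mu^m_x$ have norm at most $\lambda^2$. This gives the upper bound. The space of measures contains no copy of $c_0$, so $\sum_m\mu_x^m$ converges in norm. By dominated convergence its sum is the kernel of the compression of $BA$. Hence $\operatorname{tr}_\ell BA=\sum_m\operatorname{tr}_\ell BP_mA$.

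(b) The left side of (5.1) is the average of $\int h\,Th$ over the functions $h=\sum\pm1_Q$. So there are $\pm1$-valued functions $h_j$, placed in the coordinates $\ell_j$, with
$$|\langle Th_j,h_j\rangle|\ge|\operatorname{tr}_{\ell_j}T|-2^{-j}.$$
Both in $X$ and in $X^*$ the sequence $(h_j)$ is dominated by the basis of $\ell^2$, hence weakly null. The Dunford–Pettis property gives $\langle Th_j,h_j\rangle\to0$. ∎

For the rest of this section $X=Z_k$, with variables and coordinates numbered $1,\dots,k$. By regrouping digits, the results also apply to any $k$ coordinates of $Z_\alpha$, and to coordinates $(n,j_n)$, $n<k$, of $Z_\omega(\ell^2)$.

Let $\Pi_i$ be the partition determined by the first $N$ digits of $u_1,\dots,u_i$, with $\Pi_0$ trivial. For $Q\in\Pi_i$ we place $1_Q$ in coordinate $i$, and regard it both as a vector and as a functional. Let $a_m(Q)$ and $b_m(Q)$ be the $m$-th coordinates of $A1_Q$ and $B^*1_Q$. Fix nonempty finite sets $M_i\subset M$ and put
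$$\rho(Q)=\sum_{m\in M_i}|a_m(Q)b_m(Q)|,\qquad Q\in\Pi_i .$$
By (5.1),
$$\liminf_{N\to\infty}\ \mathbb E\sum_{Q\in\Pi_i}\rho(Q)\ge\nu_i(M_i).\tag{5.2}$$

Let $I$ be a set of $n$ coordinates, let $p<\min I$, and let $Q'\in\Pi_p$. Every signed sum of the vectors $1_Q$ with $Q\subset Q'$, $Q\in\Pi_i$, $i\in I$, has norm $\sqrt n\,|Q'|$. Khintchine's inequality gives
$$\mathbb E\Big(\sum_{i\in I}\ \sum_{Q\in\Pi_i,\,Q\subset Q'}\ \sum_m|a_m(Q)|^2\Big)^{1/2}\le2\lambda\sqrt n\,|Q'| .\tag{5.3}$$

Call a family $\mathcal S\subset\bigcup_{i\in I}\Pi_i$ *sparse* if, for each $i\in I$, the union of its cells in the coordinates larger than $i$ has conditional probability at most $1/2$ given $u_1,\dots,u_i$. Let $G_i$ be the union of its cells in coordinate $i$. For $x\in Z_k$ we then have
$$\sum_i\mathbb E|x_i|1_{G_i}\le2\sum_i\mathbb E|x_i|1_{G_i\setminus\bigcup_{j>i}G_j}\le2\|x\| .$$
So all functionals $\sum_{Q\in\mathcal S}\pm1_Q$ have norm at most $2$. Averaging over the signs yields, for any finite set of times $m$,
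$$\Big\|\Big(\big(\textstyle\sum_{Q\in\mathcal S}|b_m(Q)|^2\big)^{1/2}\Big)_m\Big\|_*\le2\lambda .\tag{5.4}$$
In particular this holds for $\mathcal S=\Pi_i$.

**Lemma 9.** *Let $\#I=n$, and let $m_0\le m$ for all $m\in\bigcup_{i\in I}M_i$. If $\mathcal S\subset\bigcup_{i\in I}\Pi_i$ is a $\mathcal G_{m_0}$-measurable random sparse family, then*
$$\mathbb E\sum_{Q\in\mathcal S}\rho(Q)\le8\lambda^2\sqrt n .$$

*Proof.* The family $\mathcal S$ is constant on each set of a finite $\mathcal G_{m_0}$-measurable partition. Hence (5.4) remains true for this random family and the times $m\in\bigcup_{i\in I}M_i$. Now apply the Cauchy–Schwarz inequality in $Q$, then (2.3), and then (5.3) with $p=0$. ∎

**Theorem 10.** *If the target of $A$ is $L^1(H)$, that is $\mathcal G_m=\mathcal G_0\otimes\mathcal D_m$, then $\sum_{i\le k}\nu_i(M)\le8\lambda^2\sqrt k$.*

*Proof.* Fix the sets $M_i$ and a number $\varepsilon>0$. Let $\mathcal S$ consist of those $Q\in\Pi_i$, $i\le k$, for which $|b_m(Q)|>\varepsilon$ on some dyadic interval, for some $m\in M_i$. This family is $\mathcal G_0$-measurable.

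By (5.4), $\sum_{Q\in\Pi_i}|b_m(Q)|^2\le4\lambda^2$ almost everywhere. So the number of cells in $\mathcal S$ is bounded independently of $N$, and $\mathcal S$ is sparse for large $N$. Since $\mathbb E\sum_{Q\in\Pi_i}|a_m(Q)|\le\lambda$, the remaining cells contribute at most $\varepsilon\lambda\sum_i\#M_i$ to $\mathbb E\sum\rho(Q)$.

Apply Lemma 9 and (5.2). Then let $\varepsilon\to0$ and $M_i\uparrow M$. ∎

**Theorem 11.** *For all $\varepsilon,\lambda>0$ there is $k$, independent of the filtration, with the following property. If $\min M_i\ge\max M_{i+1}$ for all $i<k$, then $\nu_i(M_i)\le\varepsilon$ for some $i\le k$.*

*Proof.* Suppose that all $\nu_i(M_i)>\varepsilon$. Fix $N$ so that $\mathbb E\sum_{Q\in\Pi_i}\rho(Q)\ge\varepsilon$ for all $i$.

By (2.3) and (5.4), the array $(|b_m(Q)|)_{m\in M_i,\,Q\in\Pi_i}$ defines a functional of norm at most $4\lambda$ on the adapted arrays in $L^1(\ell^2)$. The Hahn–Banach theorem gives $\mathcal G_{\max M_i}$-measurable functions $\gamma_m(Q)$ with
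$$\mathbb E[\gamma_m(Q)\mid\mathcal G_m]=|b_m(Q)|,\qquad\sum_{m\in M_i}\sum_{Q\in\Pi_i}|\gamma_m(Q)|^2\le16\lambda^2 .$$
We may assume $\gamma_m(Q)\ge0$: replace it by its modulus, times a $\mathcal G_m$-measurable factor in $[0,1]$ that restores the conditional expectation.

For $p\le i$ and $Q'\in\Pi_p$ define
$$w_i(Q')=(4\lambda)^{-2}\sum\gamma_m(Q)^2,\qquad s_i(Q')^2=\sum|a_m(Q)|^2,\qquad\rho_i(Q')=\sum|a_m(Q)|\gamma_m(Q).$$
All three sums run over $m\in M_i$ and $Q\in\Pi_i$ with $Q\subset Q'$. Then
$$\sum_{Q'\in\Pi_p}w_i(Q')\le1,\qquad\rho_i\le4\lambda s_i\sqrt{w_i},\qquad\mathbb E\sum_{Q'\in\Pi_p}\rho_i(Q')\ge\varepsilon .$$
For $p<i<j$ put
$$\Phi(p,i,j)=\mathbb E\sum_{Q'\in\Pi_p}\rho_i(Q')\,w_j(Q').$$

**Upper estimate.** Let $p_1<i_1<p_2<\dots<p_n<i_n<j$ and $m_0=\max M_j$. For $Q''\in\Pi_j$, let $Q'_r$ be the cell of $\Pi_{p_r}$ containing $Q''$. Let $\mathcal S(Q'')$ consist of the cells of $\Pi_{i_r}$ inside $Q'_r$, for $r\le n$. This family is sparse, because the $Q'_r$ decrease and $Q'_{r+1}$ prescribes digits of a variable later than $u_{i_r}$.

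The weights $w_j$ are $\mathcal G_{m_0}$-measurable, and $m_0\le\min M_{i_r}$. So we may replace $\gamma_m$ by $|b_m|$ in the factor $\rho_{i_r}$, and obtain
$$\sum_{r\le n}\Phi(p_r,i_r,j)=\mathbb E\sum_{Q''\in\Pi_j}w_j(Q'')\,\mathbb E\Big[\sum_{Q\in\mathcal S(Q'')}\rho(Q)\,\Big|\,\mathcal G_{m_0}\Big]\le8\lambda^2\sqrt n .\tag{5.5}$$
The inequality is Lemma 9, applied to the $Q''$ which maximizes the conditional expectation.

**Lower estimate.** Let $I$ be a set of $n$ coordinates larger than $p$, let $Q'\in\Pi_p$, and let $R>0$. The indices $i\in I$ with $\sum_{j\in I,\,j>i}w_j(Q')\le R$ form a final segment of $I$, and their weights add up to at most $R+1$. Treating these and the other indices separately, we get pointwise
$$\sum_{i\in I}\rho_i(Q')\le\frac1R\sum_{i<j}\rho_i(Q')w_j(Q')+4\lambda\sqrt{R+1}\Big(\sum_{i\in I}s_i(Q')^2\Big)^{1/2},$$
where $i,j$ range over $I$. Summing over $Q'$, integrating and using (5.3) gives
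$$n\varepsilon\le\frac1R\sum_{i<j}\Phi(p,i,j)+8\lambda^2\sqrt{n(R+1)} .$$
Put $\theta=\varepsilon^2/(512\lambda^4)$ and $R=\theta n$. If $n\ge1/\theta$, the last term is at most $n\varepsilon/2$. Hence $\Phi(p,i,j)\ge\theta\varepsilon$ for some $i<j$ in $I$.

**Conclusion.** Fix $n\ge1/\theta$ with $n\theta\varepsilon>8\lambda^2\sqrt n$. Colour the triples $p<i<j$ according to whether $\Phi(p,i,j)\ge\theta\varepsilon$. If $k$ is large, Ramsey's theorem gives $2n+1$ coordinates all of whose triples have the same colour. One colour contradicts (5.5), and the other contradicts the lower estimate. ∎

*Remark.* As in [B], the underlying obstruction is that $(h_n)\mapsto(\mathbb E[h_n\mid\mathcal G_n])$ is unbounded on $L^1(\ell^2)$.

## 6 Dénouement

Besides Sections 2–5 we use three standard facts.

- The space $H$ has the Radon–Nikodým property. So $L^1$ does not embed into $H$, and every operator $L^1\to H$ maps the Rademacher functions $r_m$ to a norm null sequence.
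- The space $Z$ has the Dunford–Pettis property, being an $\ell^1$-sum of isomorphs of $L^1$. So $\ell^2$ is not complemented in $Z$.
- By Grothendieck's theorem, the spaces $\ell^2_n$ are not uniformly complemented in $L^1$.

Note also that the constant sequences form $1$-complemented copies of $\ell^2_n$ in $H^1_n$ and of $\ell^2$ in $H$.

**Theorem 12.** *Let $(\mathcal F_n)$ be a filtration of a separable probability space, with $H^1[(\mathcal F_n)]$ infinite dimensional. Let $\kappa_0,\kappa_1,\kappa_2$ be the classes of the random sets (2.4). Then*
$$H^1[(\mathcal F_n)]\cong\begin{cases}U_{\kappa_0}&\text{if }\mathbb P(\tau<\infty)=0,\\ U_{\kappa_0}\oplus L^1(U_{\kappa_1})\oplus V_{\kappa_2}&\text{otherwise.}\end{cases}$$
*The resulting spaces are the thirteen listed in (1.1). All of them occur, and no two are isomorphic.*

*Proof.* We first identify an arbitrary tree space $\mathcal A(\mathcal J_0)\oplus\mathcal A(\mathcal J_1)$.

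**1. The atomic part.** By Lemma 4 and [Mü2], $\mathcal A(\mathcal J_0)$ is finite dimensional or isomorphic to one of $\ell^1,S,H$. If $\kappa_0=1$, Lemma 3(a) shows that it is finite dimensional or $\ell^1$.

Otherwise apply (4.1) and Lemma 6 to the tree killed at time $\tau$. The space then contains the $H^1_n$ uniformly complemented, and it contains $H$ complemented if $\kappa_0=3$. If $\kappa_0=2$, it is complemented in $S$ by Lemmas 4 and 3(b). Since $S\stackrel{c}{\hookrightarrow}Z$, the facts above leave only $U_{\kappa_0}$.

**2. The diffuse part.** If $\mathbb P(\tau<\infty)>0$, Theorems 5 and 7 and the decomposition method give
$$\mathcal A(\mathcal J_1)\cong L^1(U_{\kappa_1})\oplus V_{\kappa_2}.$$
This space absorbs $\ell^1$ and all finite dimensional summands. So the formula holds for infinite dimensional tree spaces, and these are stable.

**3. From trees to martingales.** Take $\mathcal R$ from Lemma 2. If it is infinite dimensional, then $\mathcal R\cong\mathcal R\oplus\mathcal R$. As $\mathcal R\stackrel{c}{\hookrightarrow}H^1$, it follows that $H^1\cong H^1\oplus\mathcal R\cong\mathcal A(\mathcal J)$.

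If $\mathcal R$ is finite dimensional, then $H^1$ is isomorphic to a subspace of finite codimension in $\mathcal A(\mathcal J)$. That space contains a complemented $\ell^1$, so again $H^1\cong\mathcal A(\mathcal J)$.

Using $\kappa_2\le\kappa_1$ and deleting absorbed summands leaves the list (1.1).

**4. All types occur.** Choosing an integer $n$ at time $0$ and stopping gives $\ell^1$. Tossing $n$ coins afterwards gives $S$, and tossing forever gives $H$. Revealing a uniform variable first gives the three spaces $L^1(U_i)$. Replacing the coins by uniform variables gives $Z$ and $Z_\omega$. Choosing between two models by an initial coin gives their direct sum.

**5. The types are distinct.** Each space in (1.1) is a sum of some of the eight spaces $U_i$, $L^1(U_i)$, $Z$, $Z_\omega$. These are ordered by
$$U_1<U_2<U_3,\quad L^1(U_1)<L^1(U_2)<L^1(U_3),\quad U_i<L^1(U_i),\quad L^1(S)<Z,\quad Z,\,L^1(H)<Z_\omega ,$$
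and smaller spaces are complemented in larger ones. The thirteen sums correspond to the thirteen nonempty down-sets of this order. It suffices to show that none of the eight is complemented in the sum of those which do not lie above or at it. For $\ell^1$ there is nothing to prove. The other seven statements say that $X$ is not complemented in $Y$ for the following pairs:

| $X$ | $S$ | $H$ | $L^1$ | $L^1(S)$ | $L^1(H)$ | $Z$ | $Z_\omega$ |
|---|---|---|---|---|---|---|---|
| $Y$ | $L^1$ | $Z$ | $H$ | $L^1\oplus H$ | $Z\oplus H$ | $L^1(H)$ | $Z\oplus L^1(H)$ |

The first three follow from the standard facts.

For the next two, let $E$ be $\ell^2_n$ or $\ell^2$, with unit vectors $e_j$. Suppose that the identity of $L^1(E)$ is $BA+T$, where $T$ factors through $H$. Choose $m_j$ with $\sum_j\|T(r_{m_j}e_j)\|\le1/2$. The vectors $r_{m_j}e_j$ span a $1$-complemented isometric copy of $E$. The compression of $BA$ to this copy is within $1/2$ of the identity. So $E$ is $2\|A\|\|B\|$-complemented in the target of $A$. This is impossible when the target is $L^1$ and $n$ is large, and also when the target is $Z$ and $E=\ell^2$.

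If the identity of $Z_k$ factors through $L^1(H)$ with both norms at most $\lambda$, then Lemma 8(a) and Theorem 10 give $k\le8\lambda^2\sqrt k$. This proves the sixth statement.

Finally, let the identity of $Z_\omega$ be $T_1+T_2$, where $T_1$ factors through $Z$ and $T_2$ through $L^1(H)$. Lemma 8(b) gives $\operatorname{tr}_\ell T_1\to0$. Lemma 8(a) and Theorem 10 give $k^{-1}\sum_{\ell<k}|\operatorname{tr}_\ell T_2|\to0$. This contradicts $\operatorname{tr}_\ell T_1+\operatorname{tr}_\ell T_2=1$. ∎

Brownian $H^1$ is the space of stochastic integrals $\int_0^\infty v\,dW$ in the filtration of a Brownian motion $W$, with norm $\mathbb E(\int|v|^2dt)^{1/2}$. The space of Hardy martingales is the closed span in $L^1(\mathbb T^{\mathbb N})$ of the monomials whose last nonzero exponent is positive.

**Theorem 13.** *Neither Brownian $H^1$ nor the space of Hardy martingales is isomorphic to a complemented subspace of any $H^1[(\mathcal F_n)]$.*

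*Proof.* We show first that both spaces contain $Z_\omega(\ell^2)$ complemented.

In the Brownian case, set $v=0$ on $[0,1)$ and, for $n\ge1$, replace $v|_{[n,n+1)}$ by its conditional expectation given the path up to time $n$. This projection is bounded by (2.1), applied to the $L^2[n,n+1)$-norms. Its range is isometric to $Z_\omega(\ell^2)$.

On Hardy martingales the $L^1$ norm is equivalent to the square function norm [Ga], [G]. The map
$$(f_{n,j})\mapsto\sum_{n,j}f_{n,j}(z_0,\dots,z_n)\,z_{n+1}^{2^j}$$
is bounded, by the Burkholder–Gundy inequality [G]
$$\mathbb E\Big(\sum|d_n|^2\Big)^{1/2}\le2\,\mathbb E\Big(\sum\mathbb E_{n-1}|d_n|^2\Big)^{1/2}.$$
Reading off the coefficients of $z_{n+1}^{2^j}$ in the martingale differences gives a left inverse. It is bounded by (2.1) and Paley's inequality $(\sum_j|\hat h(2^j)|^2)^{1/2}\le C\|h\|_1$ for analytic $h$.

Now suppose that the identity of $Z_\omega(\ell^2)$ factors as $BA$ through $\mathcal A[(\mathcal F_m)_{m\ge0}]$. By Lemma 8(a), every $\nu_{n,j}$ has mass at least $1$. Each $BP_mA$ factors through an $L^1$-space. So by Lemma 8(b), $\nu_{n,j}(\{m\})\to0$ as $j\to\infty$, for fixed $n$ and $m$.

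Given $k$, we can therefore choose successively, for $n=k-1,k-2,\dots,0$, an index $j_n$ and a finite set $M_n$ lying beyond all sets chosen before, with $\nu_{n,j_n}(M_n)>1/2$. For large $k$ this contradicts Theorem 11. ∎

**Theorem 14.** *Each $Z_\alpha$ is isomorphic to the martingale $H^1$ space of a filtration indexed by $[0,\infty)$. For countable ordinals $1\le\alpha\le\beta$,*
$$Z_\alpha\cong Z_\beta\iff Z_\beta\stackrel{c}{\hookrightarrow}Z_\alpha\iff\beta<\alpha\cdot\omega .$$
*In particular, martingale $H^1$ spaces in continuous time have uncountably many isomorphic types.*

*Proof.* Reveal $u_\ell$ at a time $t_\ell$, where $\ell\mapsto t_\ell$ is strictly increasing. The resulting $H^1$ space consists of those $d\in Z_\alpha$ with $\mathbb E[d_\ell\mid u_k,\,k<\ell]=0$. It is complemented in $Z_\alpha$ by (2.1), applied to finitely many coordinates at a time.

Conversely, split $u_\ell$ into a sign $r_\ell$ and a remainder $u'_\ell$. Then $f\mapsto(f_\ell(u')r_\ell)$ embeds $Z_\alpha$ into this $H^1$ space, with left inverse $d\mapsto(\mathbb E[d_\ell r_\ell\mid u'])$. As $Z_\alpha$ is stable, the two spaces are isomorphic.

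**The case $\beta<\alpha\cdot\omega$.** Here $\beta\le\alpha\cdot k$ for some finite $k$. Each of the $k$ consecutive blocks of coordinates of $Z_{\alpha\cdot k}$ is isometric to $Z_\alpha$, by merging the earlier variables into the first one. Thus $Z_\alpha\stackrel{c}{\hookrightarrow}Z_\beta\stackrel{c}{\hookrightarrow}Z_\alpha$, and the two spaces are isomorphic.

**The case $\beta\ge\alpha\cdot\omega$.** Write $\alpha\cdot\omega=\omega^\gamma$. Suppose that the identity of $Z_{\omega^\gamma}$ factors as $BA$ through $Z_\alpha$. Via $m\mapsto m+1$, regard each $\nu_\ell$ as a measure on the isolated points of the compact ordinal interval $K=[0,\alpha]$. The masses lie in $[1,2\lambda^2]$. For an interval $I\subset[0,\omega^\gamma)$, let $\Gamma(I)$ be the weak* closure of $\{\nu_\ell:\ell\in I\}$.

*Claim.* If $I_1<I_2<\cdots$ and $\mu_n\in\Gamma(I_n)$, then $\mu_n(\{p\})\to0$ for each $p\in K$.

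Otherwise, after passing to a subsequence, $\mu_n(\{p\})>\varepsilon$ for all $n$. If $p$ is isolated, choose $\ell_n\in I_n$ with $\nu_{\ell_n}(\{p\})>\varepsilon$, and put $M_n=\{p\}$.

If $p$ is a limit ordinal, the sets $(q,p]$ with $q<p$ are clopen, and no $\nu_\ell$ charges $p$. So for any $n$ and $q<p$ there are $\ell_n\in I_n$ and a finite set $M_n\subset(q,p)$ with $\nu_{\ell_n}(M_n)>\varepsilon$. Make these choices for $n=k,k-1,\dots,1$, taking $q=\max M_{n+1}$ after the first.

In both cases Theorem 11 is contradicted for large $k$. This proves the claim.

We now show by induction on $\eta\le\gamma$ that, if $I$ has order type $\omega^\eta$, then $\Gamma(I)$ contains a measure carried by the derived set $K^{(\eta)}$. This is trivial for $\eta=0$.

For $\eta+1$, cut $I$ into consecutive intervals $I_n$ of type $\omega^\eta$, and take $\mu_n\in\Gamma(I_n)$ carried by $K^{(\eta)}$. A weak* cluster point is carried by $K^{(\eta)}$. By the claim it vanishes at the isolated points of that set, so it is carried by $K^{(\eta+1)}$.

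For a limit ordinal $\eta$, take a cluster point of measures in $\Gamma(I)$ carried by $K^{(\eta_n)}$, where $\eta_n\uparrow\eta$.

We obtain a measure of mass at least $1$ on $K^{(\gamma)}$. But this set is empty, since $\alpha<\omega^\gamma$. Hence $Z_\beta$ is not complemented in $Z_\alpha$. ∎

*Remark.* The use of derived sets follows the classification of spaces of continuous functions on countable compacta by Bessaga and Pełczyński [BP], where the dividing line is $\beta<\alpha^\omega$.
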